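\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\neum}{\mathrm{neum}}

\begin{document}

\title[Empirical current for Kawasaki with singular Kac interaction]
{Large deviations of the empirical current for the Kawasaki process
with singular Kac interaction and fast or slow reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

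\begin{abstract}
We prove a joint large deviations principle for the current and the density
of a lattice gas with Neumann Kac interaction in a cylinder, in any dimension
and at any temperature. For Robin or Neumann reservoirs the potential is only
assumed to be integrable. For Dirichlet reservoirs it needs half a derivative
in $L^1$. This extends a theorem of Mourragui for $C^1$ potentials and
Dirichlet reservoirs, and covers Coulomb and more singular Riesz potentials.
The main tool is a random-cluster comparison between nearest neighbour and
long jump currents.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A lattice gas coupled to particle reservoirs is one of the simplest models of
a system out of equilibrium. Its macroscopic fluctuations are described by
dynamical large deviations principles, for the density
\cite{kov,qrv,blm,flm} and for the current \cite{bdgjl}.

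The gas considered here lives in the cylinder
$\{-N,\dots,N\}\times\bb T_N^{d-1}$. Its particles follow the Kawasaki
dynamics, accelerated by $N^2$, for a Kac potential $N^{-d}J(\cdot/N)$ which is
reflected at the two ends of the cylinder. Reservoirs of density $b(\cdot)$
act on these ends at speed $N\kappa_N$, where $\kappa_N\to\kappa\in[0,\infty]$.
The macroscopic equation, obtained on the torus for smooth $J$ in \cite{gl}, is
\begin{equation}\label{hydro}
\partial_t\rho+\nabla\cdot\mb J(\rho)=0,\qquad
\mb J(\rho)=-\nabla\rho+\beta\,\sigma(\rho)\,\nabla(J\star\rho),
\end{equation}
where $\sigma(\rho)=2\rho(1-\rho)$ and $\star$ is the reflected convolution.
If $\kappa=\infty$ the boundary condition is $\rho=b$. Otherwise it is
$\mb J(\rho)\cdot\mb n=\kappa(\rho-b)$, with $\mb n$ the outer normal.

Mourragui \cite[Theorem 2.5]{m} proved the large deviations principle for the
pair (current, density) when $J$ is of class $C^1$, $\kappa_N=N$ and the
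initial profile is continuous. The density had been treated in one dimension
by Mourragui and Orlandi \cite{mo}. Later work on slow reservoirs concerns the
density in models without Kac interaction. In dimension one, the cases
$\kappa\in\{0,\infty\}$ are studied in \cite{fgn} and the Robin case
$0<\kappa<\infty$ in \cite{fgln,bl}. In higher dimension, Mourragui and
Pr\'evost \cite{mp} treat a Blume--Capel model with Dirichlet and Neumann ends
and leave the Robin case to future work. We know of no large deviations
principle for exclusion dynamics with Robin reservoirs in dimension $d\ge2$,
even for $\beta=0$, and of none for Kawasaki dynamics with a singular Kac
potential.

We show that the probability of observing a density $\rho$ together with an
instantaneous current $w$ behaves like
\[
\exp\Big\{-N^d\Big(\frac12\int_0^T\!\!\int
\frac{|w-\mb J(\rho)|^2}{\sigma(\rho)}\,du\,dt+\text{boundary cost}\Big)\Big\}
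\]
in every dimension, for every $\beta$ and every measurable initial profile, in
the following two situations:
\begin{itemize}
\item $\kappa<\infty$ and $J$ is integrable;
\item $\kappa=\infty$, which includes the reservoirs of \cite{m}, and $J$ lies
in the Besov space $B^{1/2}_{1,1}$.
\end{itemize}
The topology is uniform in time, and the rate functional of the pair has
compact level sets. A singularity $|u|^{-s}$ of either sign is allowed for
$s<d$ in the first situation and for $s<d-\frac12$ in the second. The first
range is optimal, since for $s\ge d$ constant profiles have infinite energy.
We do not know whether the second range is optimal.

The proof in \cite{m} starts from the fact that the exchange rates are
$1+O(N^{-1})$, so that the process is a weak perturbation of the symmetric
exclusion process. This fails for singular potentials. When $s>d-1$, a single
particle next to a bond changes its rate by an amount of order
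$N^{s-d}\gg N^{-1}$, and the rescaled current contains a diverging non-gradient
term. We replace the sum of the currents along a segment of length $\ve N$ by
the current of one jump between its endpoints. The use of long jump currents
comes from Quastel's work on site disorder \cite{q}. What is new here is the
way the replacement is made (Proposition \ref{long}). A random-cluster
expansion in the manner of Fortuin--Kasteleyn and Edwards--Sokal \cite{es} pins
a sparse set of sites of the segment and leaves the others exchangeable. On
the remaining sites the currents telescope exactly. The same expansion gives a
moving particle lemma; for other versions of that lemma see \cite{sy,q,bbd}.

Both bounds are obtained by studying path measures with relative entropy of
order $N^d$, as in \cite{de,mar}. For the lower bound we use a feedback control
which nearly cancels the interaction. We then need neither the density of
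regular paths nor uniqueness for \eqref{hydro}. We only need an $L^1$ stability
estimate, which adapts to our boundary conditions the uniqueness result of
Dirr, Fehrman and Gess \cite{dfg} for the controlled heat equation on the torus.

Section \ref{sec2} contains the model and the results. The microscopic
estimates are proved in Section \ref{sec3} and the macroscopic ones in Section
\ref{sec4}. Sections \ref{sec5} and \ref{sec6} give the upper and lower bounds.
Section \ref{sec7} deals with the level sets and with the density.

\section{Notation and Results}\label{sec2}

\subsection{The model}
Fix $d\ge1$, $T>0$ and $\beta\in\bb R$. Let $\La=(-1,1)\times\bb T^{d-1}$,
where $\bb T=\bb R/\bb Z$, and let $\Gamma=\partial\La$,
$\La_T=[0,T]\times\La$, $\Gamma_T=[0,T]\times\Gamma$. Integrals over these sets
are taken with respect to Lebesgue or surface measure. For $N\ge3$ put
\[
\La_N=\{-N,\dots,N\}\times(\bb Z/N\bb Z)^{d-1},\quad
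\Gamma_N=\{x\in\La_N:x_1=\pm N\},\quad \Sigma_N=\{0,1\}^{\La_N}.
\]
The letter $e$ denotes an edge $(x,x+\mb e_i)$ of $\La_N$. For a vector field
$V$ on $\overline\La$ we write $V_e=V_i(x/N)$. Sums over $x$ are restricted to
the terms in which all sites belong to $\La_N$.

Let $\bb S=(\bb R/4\bb Z)\times\bb T^{d-1}$. A \emph{kernel} is a real function
$K\in L^1(\bb S)$ with $K(u)=K(-u)=K(-u_1,u_2,\dots,u_d)$. With
$\bar v=(2-v_1,v_2,\dots,v_d)$, set
\[
K^\neum(u,v)=K(u-v)+K(u-\bar v),\qquad
(K\star m)(u)=\int_{\overline\La}K^\neum(u,v)\,m(dv).
\]
The parity conditions make $K^\neum$ symmetric, as is also required in
\cite{m}. For a function $\rho$ on $\La$, $K\star\rho$ is the restriction to
$\La$ of the convolution $K*\tilde\rho$, where $\tilde\rho$ is the extension
of $\rho$ to $\bb S$ by reflection. Define the symmetric matrix
\[
[K]_N(x,y)=\int_{[-\frac1{2N},\frac1{2N}]^d}
K^\neum\Big(\frac xN+v,\frac yN\Big)\,dv,\qquad x,y\in\La_N,
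\]
and let $\|A\|_*=\max_x\sum_y|A(x,y)|$ for a matrix $A$.

Fix a kernel $J$ and symmetric matrices $J_N$ such that
\begin{equation}\label{discr}
\|J_N-[J]_N\|_*=O(N^{-1/2}).
\end{equation}
One may always take $J_N=[J]_N$. If $J\in C^1$, one may also take
$J_N(x,y)=N^{-d}J^\neum(x/N,y/N)$. The Hamiltonian and the exchange rates are
\[
H_N(\eta)=-\sum_{x,y}J_N(x,y)\eta(x)\eta(y),\qquad
c_{xy}(\eta)=e^{-\frac\beta2[H_N(\eta^{xy})-H_N(\eta)]},
\]
where $\eta^{xy}$ is $\eta$ with the values at $x$ and $y$ exchanged. Fix a
Lipschitz function $b:\Gamma\to(0,1)$ and numbers $\kappa_N\in[0,N]$ with
$\kappa_N\to\kappa\in[0,\infty]$. The process $(\eta_t)$ has generator
\[
\mf L_Nf(\eta)=N^2\sum_ec_e(\eta)[f(\eta^e)-f(\eta)]
+N\kappa_N\sum_{x\in\Gamma_N}r_x(\eta)[f(\eta^x)-f(\eta)],
\]
where $\eta^x$ is $\eta$ flipped at $x$ and
$r_x(\eta)=b(x/N)(1-\eta(x))+(1-b(x/N))\eta(x)$.

Let $W^e_t$ be the net number of particles that have crossed $e$ in the
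positive direction up to time $t$. For $x\in\Gamma_N$, let $W^x_t$ be the net
number removed by the reservoir at $x$. As in \cite{m}, the empirical density
and current are
\begin{gather*}
\pi^N_t=N^{-d}\sum_x\eta_t(x)\,\delta_{x/N},\\
\mb W^N_t=N^{-d-1}\Big\{\sum_{i=1}^d\sum_xW_t^{x,x+\mb e_i}\,\mb e_i\,\delta_{x/N}
+\sum_{x\in\Gamma_N}W^x_t\,\mb e_1\,\delta_{x/N}\Big\}.
\end{gather*}
Let $\mc M$ be the space of finite signed measures on $\overline\La$ with the
weak topology. The pair $X^N=(\mb W^N,\pi^N)$ belongs to
$\mc X=D([0,T],\mc M^{d+1})$. We give $\mc X$ the topology of the seminorms
$\sup_t|\la X_t,G\ra|$, $G\in C(\overline\La)^{d+1}$. It is finer than the
Skorohod topology. We use the analogous topology on $D([0,T],\mc M)$.

\subsection{Large deviations}
Fix a measurable $\gamma:\La\to[0,1]$ and configurations $\eta^N$ whose
empirical densities converge weakly to $\gamma(u)du$. Let $\bb P_N$ be the law
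of the process started from $\eta^N$, and $\bb E_N$ its expectation. We use the
conventions $0/0=0$ and $a/0=\infty$ for $a>0$.

A path $X=(\mb W,\pi)$ has \emph{finite energy} if
$\mb W_t=(\int_0^tw_s\,ds)\,du$ with $w\in L^2(\La_T)^d$, and
$\pi_t=\rho_t\,du$ with $0\le\rho\le1$, $\rho\in L^2([0,T],H^1(\La))$ and
\[
\mc Q(\rho):=\int_{\La_T}\frac{|\nabla\rho|^2}{\sigma(\rho)}<\infty .
\]
For such a path $\mb J(\rho)\in L^2(\La_T)^d$, by Lemma \ref{kernel} below.
Its boundary cost $\mc B_\kappa(X)$ is defined as follows.

If $\kappa=\infty$, then $\mc B_\infty(X)=0$ when $\Tr\rho=b$ on $\Gamma_T$ and
\begin{equation}\label{contD}
\la\rho_t-\gamma,G\ra=\la\mb W_t,\nabla G\ra
\end{equation}
for all $t$ and all $G\in C^1(\overline\La)$ vanishing on $\Gamma$. Otherwise
$\mc B_\infty(X)=\infty$.

If $\kappa<\infty$, put $a_+(\rho)=\kappa b(1-\Tr\rho)$,
$a_-(\rho)=\kappa(1-b)\Tr\rho$ and $\Psi(k)=k\log k-k+1$. Then
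\[
\mc B_\kappa(X)=\inf\int_{\Gamma_T}
\big\{a_+(\rho)\Psi(k_+)+a_-(\rho)\Psi(k_-)\big\},
\]
where $\inf\emptyset=\infty$ and the infimum runs over the measurable
$k_\pm:\Gamma_T\to[0,\infty)$ such that $k_\pm a_\pm(\rho)$ are integrable and,
for all $t$ and all $G\in C^1(\overline\La)$,
\begin{equation}\label{contR}
\la\rho_t-\gamma,G\ra=\la\mb W_t,\nabla G\ra
+\int_0^t\!\!\int_\Gamma\big\{k_+a_+(\rho)-k_-a_-(\rho)\big\}G .
\end{equation}

The rate functional is
\[
\mc J^\gamma_T(X)=\frac12\int_{\La_T}\frac{|w-\mb J(\rho)|^2}{\sigma(\rho)}
+\mc B_\kappa(X)
\]
if $X$ has finite energy, and $\mc J^\gamma_T(X)=\infty$ otherwise. Finally, let
\[
\omega(r)=\sup_{|z|\le r}\|J(\cdot+z)-J\|_{L^1(\bb S)} .
\]
For every kernel, $\omega(r)\to0$ as $r\to0$.

\begin{theorem}\label{main}
Let $J\in L^1(\bb S)$ be a kernel. If $\kappa=\infty$, assume also that
\begin{equation}\label{besov}
\sum_{k\ge1}2^{k/2}\,\omega(2^{-k})<\infty .
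\end{equation}
Then $\mc J^\gamma_T$ has compact level sets in $\mc X$. For every
$\mc A\subset\mc X$ such that the sets $\{X^N\in\mc A\}$ are measurable,
\begin{align*}
\limsup_{N\to\infty}N^{-d}\log\bb P_N[X^N\in\mc A]
&\le-\inf_{\overline{\mc A}}\mc J^\gamma_T,\\
\liminf_{N\to\infty}N^{-d}\log\bb P_N[X^N\in\mc A]
&\ge-\inf_{\mc A^\circ}\mc J^\gamma_T .
\end{align*}
\end{theorem}

\begin{theorem}\label{dens}
Under the same assumptions, $\pi^N$ satisfies the large deviations principle
in $D([0,T],\mc M)$ with speed $N^d$ and rate functional
$\mc I^\gamma_T(\pi)=\inf_{\mb W}\mc J^\gamma_T(\mb W,\pi)$, which has compact
level sets.
\end{theorem}

\begin{remark}
Theorem 2.5 of \cite{m} is contained in the case $\kappa_N=N$, $J\in C^1$. The
two rate functionals agree: where the one of \cite{m} is finite it has the
above form by \cite[Lemmas 4.1, 4.3 and 4.5]{m}, and the converse is an
integration by parts.

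Condition \eqref{besov} holds for every kernel of bounded variation, since then
$\omega(r)=O(r)$. If $J(u)=\pm|u|^{-s}$ near the origin and $J$ is smooth
elsewhere, then $\omega(r)=O(r^a)$ for all $a<\min(1,d-s)$. Thus \eqref{besov}
holds for $s<d-\frac12$.
\end{remark}

\section{Basic tools}\label{sec3}

Constants $C$ may depend on the data of the model, but not on $N$. For sites
$x\ne y$, not necessarily neighbours, write
\[
\xi_{xy}=\eta(x)-\eta(y),\qquad j_{xy}=c_{xy}\,\xi_{xy}.
\]
Let also $h_x=\sum_zJ_N(x,z)\eta(z)$ and $\mu(\eta)=e^{-\beta H_N(\eta)}$. Fix a
smooth radial probability density $\phi$ supported in $\{|u|<1/2\}$, and put
$\phi_a=a^{-d}\phi(\cdot/a)$ for $0<a\le1$.

\subsection{The potential}

\begin{lemma}\label{kernel}
Let $K$ be a kernel.

\emph{(a)} For $S\subset\La_N$,
$\sum_{y\in S}|[K]_N(x,y)|\le2\sup\{\int_A|K|:|A|\le|S|N^{-d}\}$. In particular
$\|[K]_N\|_*\le2\|K\|_1$. For $z\in\bb Z^d$, the sum of
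$|[K]_N(x+z,y)-[K]_N(x,y)|$ over $y$, or over $x$, is at most
$2\|K(\cdot+z/N)-K\|_1$.

\emph{(b)} For $\rho\in H^1(\La)$,
$\|\nabla(K\star\rho)\|_2\le\|K\|_1\|\nabla\rho\|_2$. For each $a>0$ there is
$C_a$ such that
\begin{equation}\label{compact}
\|\nabla(J\star\rho)\|_2\le a\|\nabla\rho\|_2+C_a\|\rho\|_2 .
\end{equation}

\emph{(c)} Uniformly in all variables, as $N\to\infty$,
\[
\log c_{xy}=\beta\,\xi_{xy}(h_y-h_x)+o(1),\qquad C^{-1}\le c_{xy}\le C,\qquad
c_e=1+o(1).
\]
\end{lemma}

\begin{proof}
For each of the two terms of $K^\neum$, the cubes on which $K$ is integrated
are disjoint as $y$, or $x$, varies. This gives (a). The first bound in (b) is
Young's inequality for $K*\nabla\tilde\rho$. The second follows by writing $J$
as a smooth kernel plus a kernel of $L^1$ norm at most $a$. For (c), note that
\[
H_N(\eta)-H_N(\eta^{xy})=2\xi_{xy}(h_y-h_x)
+\xi_{xy}^2\{J_N(x,x)+J_N(y,y)-2J_N(x,y)\},
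\]
and use (a) and \eqref{discr}.
\end{proof}

\subsection{The Dirichlet form}
Let $p$ be a probability on $\Sigma_N$, and write $p(f)$ for the mean of $f$.
For an involution $\tau$ of $\Sigma_N$ with rate $c$, set
$s(\eta)=\sqrt{p(\eta)c(\eta)}$ and
\[
I_\tau(p)=\frac12\sum_\eta\big(s(\eta)-s(\tau\eta)\big)^2 .
\]
This defines $I_{xy}$ (exchange, with rate $c_{xy}$) and $I_x$ (flip, with rate
$r_x$). Put
\[
\mc D_N(p)=N^{2-d}\sum_eI_e(p)+\kappa_NN^{1-d}\sum_{x\in\Gamma_N}I_x(p).
\]

Call a function $q$ \emph{balanced} for $(x,y)$ if $\mu q$ is invariant under
$\eta\mapsto\eta^{xy}$. The rate $c_{xy}$ is balanced, so this means that
$q/c_{xy}$ is invariant. In that case
\[
p(q\xi_{xy})=\frac12\sum_\eta\frac{q}{c_{xy}}\,\xi_{xy}
\big\{s(\eta)^2-s(\eta^{xy})^2\big\},
\]
and the Schwarz inequality gives
\begin{equation}\label{ibp}
|p(q\,\xi_{xy})|\le C\|q\|_\infty\,p(\xi_{xy}^2)^{1/2}\,I_{xy}(p)^{1/2}.
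\end{equation}
Since $\eta(x)-b(x/N)=(2\eta(x)-1)r_x(\eta)$, the same argument gives
\begin{equation}\label{ibpb}
|p(\eta(x))-b(x/N)|\le C\,I_x(p)^{1/2},\qquad x\in\Gamma_N .
\end{equation}

Assumption \eqref{besov} is used only in the next lemma.

\begin{lemma}\label{fk}
There is $C_0$ such that for every bounded measurable
$A:[0,T]\times\Sigma_N\to\bb R$,
\[
N^{-d}\log\bb E_N\exp\Big\{N^d\int_0^TA_t(\eta_t)\,dt\Big\}
\le C_0+\int_0^T\sup_p\{p(A_t)-\mc D_N(p)\}\,dt .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\nu$ be a positive probability on $\Sigma_N$, and write
$p=g^2\nu$ with $g\ge0$. For an involution $\tau$ with rate $c$, define $m_\tau$
by $e^{2m_\tau(\eta)}=(\nu c)(\eta)/(\nu c)(\tau\eta)$. Since $m_\tau$ is odd
under $\tau$,
\[
\la g,c\,(g\circ\tau-g)\ra_\nu
=\sum_\eta\big\{s(\eta)s(\tau\eta)\cosh m_\tau(\eta)-s(\eta)^2\big\}
\le-I_\tau(p)+p\big(c\,(\cosh m_\tau-1)\big).
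\]
Suppose that $\nu$ can be chosen so that
\begin{equation}\label{ref}
\nu\ge e^{-CN^d},\qquad |m_e|,|m_x|\le C,\qquad
N^2\sum_em_e^2+N\kappa_N\sum_{x\in\Gamma_N}m_x^2\le CN^d .
\end{equation}
Then $\la g,\mf L_Ng\ra_\nu\le N^d(C-\mc D_N(p))$. Let $u_t(\eta)$ be the
expectation of $\exp\{N^d\int_t^TA_s(\eta_s)ds\}$ for the process started from
$\eta$ at time $t$. It solves $-\partial_tu=(\mf L_N+N^dA_t)u$ with $u_T=1$, so
\[
-\partial_t\log\|u_t\|_{L^2(\nu)}\le
N^d\Big(C+\sup_p\{p(A_t)-\mc D_N(p)\}\Big).
\]
As $u_0(\eta^N)\le\nu(\eta^N)^{-1/2}\|u_0\|_{L^2(\nu)}$, the lemma follows from
\eqref{ref}.

If $\kappa<\infty$, take $\nu$ proportional to $\mu$. Then $m_e=0$ and
$|m_x|\le C$, so \eqref{ref} holds.

\emph{Step 2.} Let $\kappa=\infty$. For a matrix $M$ and an edge $e=(x,y)$, put
$\Delta_e(M)=\sum_z|M(y,z)-M(x,z)|$. In Step 3 we construct a symmetric matrix
$M$ such that $M(x,y)=J_N(x,y)$ whenever $x$ or $y$ lies in $\Gamma_N$, and
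\begin{equation}\label{ext}
\|M\|_*\le C,\qquad \sum_e\Delta_e(M)^2\le CN^{d-2}.
\end{equation}
Let $\lambda$ be a Lipschitz extension of $\log[b/(1-b)]$ to $\overline\La$, and
take
\[
\nu(\eta)\ \propto\ \exp\Big\{\beta\sum_{x,y}(J_N-M)(x,y)\eta(x)\eta(y)
+\sum_x\lambda(x/N)\eta(x)\Big\}.
\]
The quadratic term does not involve the sites of $\Gamma_N$, so $m_x=0$.
Moreover $|m_e|\le|\beta|\Delta_e(M)+C/N$ and $\Delta_e(M)\le2\|M\|_*$. Hence
\eqref{ext} implies \eqref{ref}.

\emph{Step 3.} Put $J^{(0)}=J*\phi_1$ and $\omega_0=\|J\|_1$. For $k\ge1$ put
$J^{(k)}=J*(\phi_{2^{-k}}-\phi_{2^{1-k}})$ and $\omega_k=\omega(2^{-k})$. The
difference of the two mollifiers and its gradient have integral zero, so
\[
\|J^{(k)}\|_1+2^{-k}\|\nabla J^{(k)}\|_1\le C\omega_k,\qquad k\ge0 .
\]
For $2^k\le N$ define $A_k=[J^{(k)}]_N$ and
\[
\chi_k(x)=\big(1-2^k(1-|x_1|/N)\big)_+,\qquad
M_k(x,y)=A_k(x,y)\max\{\chi_k(x),\chi_k(y)\}.
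\]
The function $\chi_k$ equals $1$ on $\Gamma_N$ and is supported on at most
$C2^{-k}N^d$ sites. For $e=(x,y)$,
\[
\Delta_e(M_k)\le\sum_z|A_k(y,z)-A_k(x,z)|\{\chi_k(y)+\chi_k(z)\}
+|\chi_k(y)-\chi_k(x)|\,\|A_k\|_* .
\]
We apply Lemma \ref{kernel}(a). When the term with $\chi_k(z)$ is summed over
$e$, we sum over $x$ first. This gives
\[
\max_e\Delta_e(M_k)\le C2^k\omega_k/N,\qquad
\sum_e\Delta_e(M_k)\le C\omega_kN^{d-1}.
\]
Therefore $(\sum_e\Delta_e(M_k)^2)^{1/2}\le C2^{k/2}\omega_kN^{d/2-1}$.

By \eqref{discr} and \eqref{besov}, the remainder $R=J_N-\sum_{2^k\le N}A_k$
satisfies $\|R\|_*\le CN^{-1/2}$. Let $M'(x,y)=R(x,y)$ if $x$ or $y$ lies in
$\Gamma_N$, and $M'(x,y)=0$ otherwise. Then
$\max_e\Delta_e(M')\le2\|R\|_*$ and $\sum_e\Delta_e(M')\le CN^{d-1}\|R\|_*$, so
$\sum_e\Delta_e(M')^2\le CN^{d-2}$. By \eqref{besov} and Minkowski's
inequality, $M=M'+\sum_{2^k\le N}M_k$ has the required properties.
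\end{proof}

\subsection{Long jumps}
We now come to the main estimate. It requires nothing of $J$ beyond
integrability.

\begin{proposition}\label{long}
There are constants $C,\ve_0>0$ and a function $\delta(\ve)$, tending to $0$
with $\ve$, with the following property. Let $\ve\le\ve_0$ and
$1\le n\le\ve N$, and let $S\subset\La_N$ be the segment from $x$ to
$y=x+n\mb e_i$. Then $|c_{xy}-1|\le C\delta(\ve)$, and for every probability
$p$,
\begin{gather}
I_{xy}(p)\le Cn\sum_{e\subset S}I_e(p),\label{mpl}\\
\Big|p\Big(j_{xy}-\sum_{e\subset S}j_e\Big)\Big|
\le C\delta(\ve)\Big(n\sum_{e\subset S}I_e(p)\Big)^{1/2}.\label{tele}
\end{gather}
\end{proposition}

\begin{proof}
Label the sites of $S$ by $0,\dots,n$.

\emph{Step 1: the interaction on $S$ is small.} A \emph{sector} is a set of
configurations with given values outside $S$ and a given number of particles
in $S$. Exchanges within $S$ preserve sectors. On a sector, $-\beta H_N$ equals
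a constant plus
\begin{gather*}
\sum_{k\in S}u_k\,\eta(k)+\sum_{0\le k<l\le n}2\beta J_N(k,l)\,\eta(k)\eta(l),\\
u_k=\beta J_N(k,k)+2\beta\sum_{z\notin S}\{J_N(k,z)-J_N(0,z)\}\eta(z).
\end{gather*}
We could subtract $J_N(0,z)$ because the number of particles in $S$ is fixed.
Add a constant to each monomial so that its minimum is zero. On the sector we
then have $\mu=Z\exp\sum_BU_B$. Here $Z$ is a constant, $B$ runs over the
subsets of $S$ with one or two points, and $U_B\ge0$ depends only on $\eta|_B$.
By Lemma \ref{kernel}(a), \eqref{discr} and $N^{-1}\le\ve$,
\[
\max_{k\in S}\sum_{B\ni k}\|U_B\|_\infty\le\delta=\delta(\ve):=
C\Big\{\omega(\ve)+\sup_{|A|\le2\ve}\int_A|J|+\ve^{1/2}\Big\}.
\]
Choose $\ve_0<1/2$ with $\delta(\ve_0)\le1/4$. A permutation of $m$ sites of $S$
changes $\log\mu$ by at most $m\delta$. In particular $|c_{kl}-1|\le C\delta$
for $k,l\in S$.

\emph{Step 2: pinning.} Given $\eta$, declare each $B$ open with probability
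$1-e^{-U_B(\eta)}$, independently. Let $\mc O$ be the family of open sets and
$P_\eta$ its law. Call a site \emph{pinned} if it lies in an open set, and
\emph{free} otherwise. On each sector,
\begin{equation}\label{es}
\mu(\eta)P_\eta(\mc O)=Z\prod_{B\in\mc O}\big(e^{U_B(\eta)}-1\big).
\end{equation}
For fixed $\mc O$, this weight is invariant under all permutations of the free
sites.

Suppose that all sites of a set $F$ are pinned. Then there are distinct open
sets $B_1,\dots,B_{\lceil|F|/2\rceil}$ such that $B_j$ contains the first site
of $F$ not covered by $B_1,\dots,B_{j-1}$. Summing over such sequences,
\begin{equation}\label{pinned}
P_\eta[\text{all sites of $F$ are pinned}]\le\delta^{\lceil|F|/2\rceil}.
\end{equation}
Let $q(\eta)$ be the probability that $0$ and $n$ are free. For $k<l$, let
$q_{kl}(\eta)$ be the probability that $0,n,k,l$ are free and that all sites
strictly between $k$ and $l$ are pinned. By \eqref{es}, $q$ is balanced for
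$(0,n)$ and $q_{kl}$ is balanced for $(k,l)$. By \eqref{pinned},
\begin{equation}\label{qb}
|q-1|\le2\delta,\qquad|q_{k,k+1}-1|\le4\delta,\qquad
q_{k,k+m}\le\delta^{\lfloor m/2\rfloor}.
\end{equation}
Telescoping over consecutive free sites gives the exact identity
\begin{equation}\label{exact}
q\,\xi_{0n}=\sum_{k<l}q_{kl}\,\xi_{kl}.
\end{equation}

\emph{Step 3: proof of \eqref{mpl}.} Put $g=\sqrt{p/\mu}$,
$\nabla_{kl}g=g(\eta^{kl})-g(\eta)$ and
\[
D_{kl}=\sum_\eta\mu\,(\nabla_{kl}g)^2,\qquad D=\sum_kD_{k,k+1}.
\]
Since $I_{kl}(p)=\frac12\sum_\eta\mu\,c_{kl}(\nabla_{kl}g)^2$, the quantities
$D_{kl}$ and $I_{kl}(p)$ agree up to bounded factors.

Given sites $z_0,\dots,z_m$, the exchange of $z_0$ and $z_m$ is a product of
$2m-1$ exchanges $(z_{j-1},z_j)$, each used at most twice. Apply this first to
consecutive sites. The Schwarz inequality and Step 1 give
\begin{equation}\label{crude}
\sum_kD_{k,k+m}\le4m^2e^{(m+1)\delta}D .
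\end{equation}
Next fix a sector and a family $\mc O$ for which $0$ and $n$ are free. Apply the
same decomposition to the list of free sites, with the weight \eqref{es}, which
these exchanges preserve. Summing over $\mc O$ and over the sectors,
\[
\sum_\eta\mu\,q\,(\nabla_{0n}g)^2\le
4n\sum_{k<l}\sum_\eta\mu\,q_{kl}\,(\nabla_{kl}g)^2 .
\]
By \eqref{qb} and \eqref{crude},
\[
D_{0n}\le32\,nD\sum_{m\ge1}\delta^{\lfloor m/2\rfloor}m^2e^{(m+1)\delta}\le CnD,
\]
because $\delta^{1/2}e^\delta\le e^{1/4}/2<1$. This is \eqref{mpl}.

\emph{Step 4: proof of \eqref{tele}.} By \eqref{exact},
\[
j_{0n}-\sum_{e\subset S}j_e=(c_{0n}-q)\,\xi_{0n}
+\sum_{e\subset S}(q_e-c_e)\,\xi_e+\sum_{l-k\ge2}q_{kl}\,\xi_{kl}.
\]
Each coefficient is balanced for its own pair of sites. By \eqref{ibp} and
\eqref{qb}, the mean of the right side under $p$ is bounded in absolute value
by
\[
C\delta D_{0n}^{1/2}+C\delta(nD)^{1/2}
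+C\sum_{m\ge2}\delta^{\lfloor m/2\rfloor}\Big(n\sum_kD_{k,k+m}\Big)^{1/2}.
\]
By Step 3 and \eqref{crude}, this is at most $C\delta(nD)^{1/2}$.
\end{proof}

\section{Properties of the macroscopic trajectories}\label{sec4}

From now on $\|\cdot\|$ is the norm of $L^2(\La_T)$, and $L^2H^1$ stands for
$L^2([0,T],H^1(\La))$.

\subsection{The energy}
Let $\rho:\La_T\to[0,1]$ be measurable and let $h=J\star\rho$, which is
bounded. Given $i$ and $\ve$, a prime denotes evaluation at $u+\ve\mb e_i$. When
$u+\ve\mb e_i\in\La$, set
\begin{align*}
\mb J_i^\ve(\rho)&=\ve^{-1}\big\{\rho(1-\rho')e^{\beta(h'-h)}
-\rho'(1-\rho)e^{-\beta(h'-h)}\big\},\\
\sigma_i^\ve(\rho)&=\rho(1-\rho')+\rho'(1-\rho).
\end{align*}
Otherwise set both equal to zero.

\begin{lemma}\label{reg}
Suppose that
\[
L:=\liminf_{k\to\infty}\sum_{i=1}^d\int_{\La_T}
\frac{\mb J_i^{1/k}(\rho)^2}{\sigma_i^{1/k}(\rho)}<\infty .
\]
Then $\rho\in L^2H^1$, $\mc Q(\rho)\le C(1+L)$, and
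$\mb J^\ve_i(\rho)\to\mb J_i(\rho)$ in $L^2(\La_T)$ as $\ve\to0$.
\end{lemma}

\begin{proof}
Put $Z=\rho e^{-\beta h}+(1-\rho)e^{\beta h}$ and $v=\rho e^{-\beta h}/Z$. Then
$C^{-1}\le Z\le C$ and
\[
\mb J^\ve_i(\rho)=-ZZ'\,(v'-v)/\ve .
\]
As $\sigma_i^\ve\le1$, the difference quotients of $v$ are bounded in $L^2$
along a sequence. Hence $v\in L^2H^1$ and $\|\nabla v\|^2\le CL$. It follows
that $\mb J_i^\ve(\rho)\to-Z^2\partial_iv$ in $L^2$.

Now $\rho=ve^{2\beta h}/(ve^{2\beta h}+1-v)$ is a Lipschitz function of $(v,h)$.
Extend the three functions to $\bb S$ by reflection, and let $\tau_z$ denote
translation by $z$. Write $J$ as a smooth kernel plus one with small $L^1$
norm. With norms taken in $L^2([0,T]\times\bb S)$,
\begin{align*}
\|\tau_z\tilde\rho-\tilde\rho\|_2
&\le C\|\tau_z\tilde v-\tilde v\|_2+C\|J*(\tau_z\tilde\rho-\tilde\rho)\|_2\\
&\le C|z|(1+L^{1/2})+\tfrac12\|\tau_z\tilde\rho-\tilde\rho\|_2 .
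\end{align*}
Thus $\rho\in L^2H^1$ and $\|\nabla\rho\|^2+\|\nabla h\|^2\le C(1+L)$. The chain
rule gives $-Z^2\nabla v=\mb J(\rho)$. Since $\sigma_i^\ve(\rho)\to\sigma(\rho)$
in measure, Fatou's lemma gives $\int|\mb J(\rho)|^2/\sigma(\rho)\le L$.
Therefore $\mc Q(\rho)\le2L+\beta^2\|\nabla h\|^2\le C(1+L)$.
\end{proof}

\subsection{Stability}
The next lemma is a quantitative version, with boundary terms, of the
uniqueness result in \cite[Section 2]{dfg}. We use the test functions of
Yamada and Watanabe \cite{yw}.

\begin{lemma}\label{stab}
Let $\rho,\rho^*\in L^2H^1$ take values in $[0,1]$, and let
$f,R\in L^2(\La_T)^d$, $\zeta\in L^1(\Gamma_T)$ and
$0\le\lambda\in L^\infty(\Gamma_T)$. Put $z=\rho-\rho^*$ and
\[
Y=-\nabla z+\big(\sqrt{\sigma(\rho)}-\sqrt{\sigma(\rho^*)}\big)f+R .
\]
Suppose that for all $t\in[0,T]$ and all $G\in C^1(\overline\La)$,
\begin{equation}\label{zeq}
\la z_t,G\ra=\int_0^t\!\!\int_\La Y\cdot\nabla G
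+\int_0^t\!\!\int_\Gamma(\zeta-\lambda z)\,G .
\end{equation}
Then for each $\alpha\in(0,1)$ there is $C_\alpha$, depending only on $\alpha$,
such that for all $t$
\[
\int_\La|z_t|+\int_0^t\!\!\int_\Gamma\lambda|z|\le
\alpha\big(2+\|f\|^2+\|\lambda\|_1\big)+C_\alpha\|R\|^2+\|\zeta\|_1 .
\]
The same bound holds, with $\lambda=\zeta=0$, if $\Tr z=0$ and \eqref{zeq} is
assumed only for $G$ vanishing on $\Gamma$.
\end{lemma}

\begin{proof}
Since $\int_0^\alpha ds/s=\infty$, there is an even convex $\psi\in C^2(\bb R)$
with $\psi(0)=0$, $\psi'(s)=1$ for $s\ge\alpha$, and $|s|\psi''(s)\le\alpha$.
Both $\psi(s)$ and $s\psi'(s)$ are at least $|s|-\alpha$.

By approximation, \eqref{zeq} holds for bounded $G\in H^1(\La)$, with zero trace
in the second case. Extend all functions by zero to $t<0$, and let
$z^\tau_t=\tau^{-1}\int_{t-\tau}^tz_s\,ds$. Subtract \eqref{zeq} at time $t-\tau$
from \eqref{zeq} at time $t$, take $G=\tau^{-1}\psi'(z_t^\tau)$, and integrate
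in $t$. As $\tau\to0$, the time averages of $z$, $Y$ and $\zeta-\lambda z$
converge in $L^2H^1$, $L^2$ and $L^1$ respectively. So for almost every $t$,
\[
\int_\La\psi(z_t)=\int_0^t\!\!\int_\La\psi''(z)\,\nabla z\cdot Y
+\int_0^t\!\!\int_\Gamma\psi'(z)(\zeta-\lambda z).
\]
We have
$|\sqrt{\sigma(\rho)}-\sqrt{\sigma(\rho^*)}|^2\le|\sigma(\rho)-\sigma(\rho^*)|\le2|z|$.
Hence
\[
\psi''(z)\,\nabla z\cdot Y\le\tfrac14\psi''(z)\,|Y+\nabla z|^2
\le\alpha|f|^2+\tfrac12\|\psi''\|_\infty|R|^2 .
\]
As $|\La|=2$, the bound follows for almost every $t$. It extends to every $t$
because $z_t$ is weakly continuous, by \eqref{zeq}.
\end{proof}

\section{Large deviations upper bound for the empirical current}\label{sec5}

Let $\Phi^{N,+}$ and $\Phi^{N,-}$ be the measures on $\Gamma_T$ which give mass
$N^{-d}$ to $(t,x/N)$ each time a particle is created, respectively removed, at
$x$ at time $t$. Their compensators are
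\begin{align*}
\widehat\Phi^{N,+}&=\kappa_NN^{1-d}\sum_{x\in\Gamma_N}
b(x/N)(1-\eta_t(x))\,\delta_{x/N}\,dt,\\
\widehat\Phi^{N,-}&=\kappa_NN^{1-d}\sum_{x\in\Gamma_N}
(1-b(x/N))\,\eta_t(x)\,\delta_{x/N}\,dt .
\end{align*}
For bounded functions $V_e(t)$ and $G^\pm(t,u)$, the formula
\begin{equation}\label{mart}
\begin{aligned}
N^{-d}\log\bb M={}&N^{-d-1}\sum_e\int_0^TV_e\,dW^e
-N^{2-d}\sum_e\int_0^Tc_e\big(\exp\{\xi_eV_e/N\}-1\big)dt\\
&+\sum_\pm\Big\{\int G^\pm d\Phi^{N,\pm}
-\int(e^{G^\pm}-1)\,d\widehat\Phi^{N,\pm}\Big\}
\end{aligned}
\end{equation}
defines the final value of an exponential martingale, so $\bb E_N\bb M=1$
\cite[Appendix 1]{kl}.

\subsection{Exponential tightness}
Let $S_N=\sup_tN^{-d-1}\sum_e|W^e_t|$. Let $S_N^\Gamma$ be the same quantity
with the sum restricted to the edges that meet $\Gamma_N$. Conservation of
particles gives $|W^x_t|\le1+\sum_{e\ni x}|W^e_t|$. Hence the reservoir term in
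$\mb W^N_t$ has total variation at most $C(S_N^\Gamma+N^{-2})$.

\begin{lemma}\label{tight}
For $a>0$ and $G\in C(\overline\La)^d$,
\begin{gather*}
\lim_{R\to\infty}\limsup_{N\to\infty}N^{-d}\log\bb P_N[S_N>R]=-\infty,\qquad
\lim_{N\to\infty}N^{-d}\log\bb P_N[S_N^\Gamma>a]=-\infty,\\
\lim_{\tau\to0}\limsup_{N\to\infty}N^{-d}\log\bb P_N
\Big[\sup_{|t-s|\le\tau}|\la\mb W^N_t-\mb W^N_s,G\ra|>a\Big]=-\infty .
\end{gather*}
\end{lemma}

\begin{proof}
Let $s<t$ and let $F_e$ be numbers with $|F_e|\le N$. By the Schwarz inequality
and \eqref{mart} with $V_e=2F_e\mb 1_{(s,t]}$ and $G^\pm=0$,
\[
\Big(\bb E_N\exp\Big\{\frac1N\sum_eF_e(W^e_t-W^e_s)\Big\}\Big)^2
\le\bb E_N\exp\int_s^t\sum_e\big\{2NF_ej_e+CF_e^2\big\}\,dr .
\]
Lemma \ref{fk} and \eqref{ibp} then give
\begin{equation}\label{subg}
\log\bb E_N\exp\Big\{\frac1N\sum_eF_e(W^e_t-W^e_s)\Big\}
\le CN^d+C(t-s)\sum_eF_e^2 .
\end{equation}

Divide $[0,T]$ into $N^{d+2}$ equal intervals. The number of jumps in one of
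them is dominated by a Poisson variable with bounded mean. Outside an event of
probability $\exp\{-cN^d\log N\}$, each interval therefore contains at most
$N^d$ jumps, and these change $N^{-d-1}\sum_e|W^e|$ and $\mb W^N$ by $O(1/N)$.
So it suffices to consider the grid times. Their number is polynomial in $N$,
so it suffices to obtain uniform bounds at fixed times.

These follow from \eqref{subg} and Chebyshev's inequality. For $S_N$, take
$F_e=\pm1$ and sum over the $e^{O(N^d)}$ choices of signs. For $S_N^\Gamma$, take
$F_e=\pm N^{1/2}$ on the $O(N^{d-1})$ relevant edges and $F_e=0$ elsewhere, and
sum over the signs again. For the last claim take $F_e=\pm\tau^{-1/2}G_e$; the
reservoir term is controlled by $S_N^\Gamma$.
\end{proof}

\subsection{Measures with bounded entropy}\label{limits}
Let $\bb Q_N$ be probability measures on the paths of the process, defined along
a subsequence, such that
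\[
N^{-d}\Ent(\bb Q_N|\bb P_N)\to\mf h<\infty .
\]
We use the entropy inequalities \cite[Appendix 1]{kl}
\begin{equation}\label{ent}
E_{\bb Q}F\le\Ent(\bb Q|\bb P)+\log E_{\bb P}\,e^F,\qquad
\bb Q[A]\log\frac1{\bb P[A]}\le\Ent(\bb Q|\bb P)+\log2 .
\end{equation}
By the second one, the $\bb Q_N$-probabilities of the events in Lemma
\ref{tight} tend to zero in the same limits. Conservation of particles gives,
for $G\in C^1(\overline\La)$ and uniformly in $t$,
\begin{equation}\label{cons}
\begin{aligned}
\la\pi^N_t-\pi^N_0,G\ra={}&\la\mb W^N_t,\nabla G\ra
+\int_{[0,t]\times\Gamma}G\,d(\Phi^{N,+}-\Phi^{N,-})\\
&+o(1)S_N+O(S_N^\Gamma+N^{-2}).
\end{aligned}
\end{equation}
This controls the modulus of continuity of $\la\pi^N_t,G\ra$ when $G$ vanishes
on $\Gamma$. The control extends to all continuous $G$, because
$|\la\pi^N_t,G\ra|\le\|G\|_1+o(1)$. If $\kappa<\infty$, the total masses of
$\Phi^{N,\pm}$ are tight under $\bb Q_N$, since under $\bb P_N$ the number of
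flips is dominated by a Poisson variable of mean $CN^d$.

Choose a dense sequence $(G_k)$ in $C(\overline\La)^{d+1}$, and put
\[
\mathrm{dist}(m,m')=\sum_k2^{-k}\min\{1,|\la m-m',G_k\ra|\}.
\]
Closed balls for the total variation are compact for this metric, and on them
it induces the weak topology. The above bounds show that $X^N$ is tight in the
corresponding Skorohod space, with continuous limit points.

We pass to a subsequence and apply Skorohod's representation theorem to
$(X^N,S_N,S_N^\Gamma)$, together with $\Phi^{N,\pm}$ if $\kappa<\infty$. Since
$X^N$ determines $(\eta_t)$, we obtain processes with laws $\bb Q_N$ on one
probability space, whose expectation we denote by $\mb E$. Almost surely $S_N$
is bounded and $S_N^\Gamma\to0$. As the limit is continuous and the total
variations are bounded, we have almost surely
\begin{equation}\label{conv}
X^N\to X=(\mb W,\pi)\ \text{ in }\mc X,\qquad
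\Phi^{N,\pm}\to\Phi^\pm\ \text{ weakly if }\kappa<\infty .
\end{equation}
By the exclusion rule, $\pi_t=\rho_t\,du$ with $0\le\rho\le1$. We call $X$ a
\emph{limit} of $(\bb Q_N)$.

We shall use the following consequence of Lemma \ref{fk}. If $a>0$ and
$|p(A_t)|\le a\,\mc D_N(p)^{1/2}+a'$ for all $p$ and $t$, then for large $N$
\begin{equation}\label{small}
\mb E\Big|\int_0^TA_t(\eta_t)\,dt\Big|\le C(1+\mf h)\,a+Ta' .
\end{equation}
To see this, apply Lemma \ref{fk} to $\pm A/a$, and then use \eqref{ent} and
$e^{|s|}\le e^s+e^{-s}$.

\begin{lemma}\label{pair}
Let $z_N\in\bb Z^d$ be nonzero with $z_N/N\to\zeta$ and $|\zeta|<1/2$. For
$F\in C([0,T]\times\overline\La)$, in probability,
\[
\int_0^T\frac{dt}{N^d}\sum_xF_t(x/N)\,\eta_t(x)\eta_t(x+z_N)\to
\int_0^Tdt\int_{\La\cap(\La-\zeta)}F_t(u)\rho_t(u)\rho_t(u+\zeta)\,du .
\]
The same holds for random weights which converge uniformly to a random
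continuous function $F$.
\end{lemma}

\begin{proof}
The last assertion follows from the first, because the space of continuous
functions is separable and both sides are bounded by $C\|F\|_\infty$. For the
first, we may assume by approximation in $L^1$ that $F$ has compact support in
$[0,T]\times(\La\cap(\La-\zeta))$.

Let $\alpha$ be small, $l=\lfloor\alpha N\rfloor$ and $v\in\{1,\dots,l\}^d$.
Join $x$ to $x+v$ through the points
$x^{(i)}=x+v_1\mb e_1+\dots+v_i\mb e_i$, $0\le i\le d$. Unless $v_1=(z_N)_1$,
none of them equals $x+z_N$. Then $\eta(x+z_N)c_{x^{(i-1)}x^{(i)}}$ is
balanced for $(x^{(i-1)},x^{(i)})$. By \eqref{ibp} and Proposition \ref{long},
\[
\big|p\big(\eta(x+z_N)\,\xi_{x^{(i-1)}x^{(i)}}\big)\big|
\le C\delta(\alpha)+CI_{x^{(i-1)}x^{(i)}}(p)^{1/2}.
\]
Let $\eta^l(x)$ be the average of $\eta(x+v)$ over $v$. By \eqref{mpl} and the
Schwarz inequality,
\[
\Big|p\Big(N^{-d}\sum_xF_t(x/N)\,\eta(x+z_N)\{\eta(x)-\eta^l(x)\}\Big)\Big|
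\le C_F\big\{\alpha\mc D_N(p)^{1/2}+\delta(\alpha)+l^{-1}\big\}.
\]
By \eqref{small} we may replace $\eta_t(x)$ by $\eta^l_t(x)$, with an error that
vanishes as $N\to\infty$ and then $\alpha\to0$.

By \eqref{conv}, $\eta^l_t(x)-\rho^\alpha_t(x/N)\to0$ uniformly, where
$\rho_t^\alpha(u)$ is the average of $\rho_t$ over $u+[0,\alpha]^d$. So the
modified expression converges to
$\iint F_t(u)\rho^\alpha_t(u)\rho_t(u+\zeta)\,du\,dt$. Now let $\alpha\to0$.
\end{proof}

\begin{proposition}\label{ident}
Let $X$ be a limit of $(\bb Q_N)$.

\emph{(a)} Almost surely $\rho\in L^2H^1$. Moreover
$\mb E\|\nabla\rho\|^2\le\mb E\,\mc Q(\rho)\le C_1(1+\mf h)$, where $C_1$ does
not depend on $(\bb Q_N)$.

\emph{(b)} For $F\in C^1([0,T]\times\overline\La)$, in probability,
\[
\int_0^TN^{1-d}\sum_xF_t(x/N)\,j_{x,x+\mb e_i}(\eta_t)\,dt
\to\int_{\La_T}F\,\mb J_i(\rho).
\]

\emph{(c)} For $F\in C(\Gamma_T)$, in probability,
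\[
\int_0^TN^{1-d}\sum_{x\in\Gamma_N}F_t(x/N)\,\eta_t(x)\,dt
\to\int_{\Gamma_T}F\,\Tr\rho .
\]
If $\kappa=\infty$, then $\Tr\rho=b$ almost surely.
\end{proposition}

\begin{proof}
Fix $i$ and $\ve\le\ve_0$, and let $n=\lfloor\ve N\rfloor$. For continuous $F$
put
\[
A^F_t=\frac{N^{1-d}}n\sum_xF_t(x/N)\,j_{x,x+n\mb e_i},\qquad
B^F_t=N^{-d}\sum_xF_t(x/N)^2\,\xi_{x,x+n\mb e_i}^2 .
\]
The function $J\star\rho$ is continuous in $(t,u)$, and
$h_x(\eta_t)-(J\star\rho_t)(x/N)\to0$ uniformly. For a smooth kernel this
follows from \eqref{conv}. The general case follows by approximation in $L^1$,
using Lemma \ref{kernel}(a) and \eqref{discr}. Lemmas \ref{kernel}(c) and
\ref{pair} now give, in probability,
\begin{equation}\label{longconv}
\int_0^TA^F_t\,dt\to\int_{\La_T}F\,\mb J_i^\ve(\rho),\qquad
\int_0^TB^F_t\,dt\to\int_{\La_T}F^2\sigma_i^\ve(\rho).
\end{equation}

(a) By \eqref{ibp} and \eqref{mpl},
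$p(A^F_t)\le Cp(B^F_t)^{1/2}\mc D_N(p)^{1/2}$. Thus there is $C'$, independent
of $F$ and $\ve$, with $p(A^F_t-C'B^F_t)\le\mc D_N(p)$. Let $F^1=0,F^2,\dots$ be
dense in $C([0,T]\times\overline\La)$. Apply Lemma \ref{fk}, the bound
$\exp\max_ks_k\le\sum_k\exp s_k$ and \eqref{ent}. By \eqref{longconv} and
Fatou's lemma, for every $m$,
\[
\mb E\max_{k\le m}\int_{\La_T}
\big\{F^k\,\mb J_i^\ve(\rho)-C'(F^k)^2\sigma_i^\ve(\rho)\big\}\le\mf h+C_0 .
\]
Letting $m\to\infty$ gives
$\mb E\int\mb J_i^\ve(\rho)^2/\sigma_i^\ve(\rho)\le4C'(\mf h+C_0)$. Fatou's lemma
and Lemma \ref{reg} prove (a).

(b) Let $\bar A^F_t$ be $A^F_t$ with each long jump current replaced by the sum
of the currents along its segment. By \eqref{tele},
\[
|p(A^F_t-\bar A^F_t)|\le C_F\,\delta(\ve)\,\mc D_N(p)^{1/2}.
\]
We can write $\bar A^F_t=N^{1-d}\sum_x\bar F_t(x)j_{x,x+\mb e_i}$. Here $\bar F$
is bounded, and $|\bar F_t(x)-F_t(x/N)|\le C_F\ve$ outside a set of $O(\ve N^d)$
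sites near $\Gamma_N$. By \eqref{ibp}, replacing $\bar F_t(x)$ by $F_t(x/N)$
changes the mean under $p$ by at most $C_F\ve^{1/2}\mc D_N(p)^{1/2}$.

By \eqref{small}, the expression in (b) therefore differs from
$\int_0^TA^F_tdt$ by at most $C_F(1+\mf h)(\delta(\ve)+\ve^{1/2})$ in mean. Use
\eqref{longconv}, then let $\ve\to0$ and apply Lemma \ref{reg}.

(c) For $x\in\Gamma_N$, let $\hat\eta(x)$ be the average of $\eta$ over the next
$n$ sites in the inward normal direction. By \eqref{ibp} and Proposition
\ref{long},
\[
N^{1-d}\sum_{x\in\Gamma_N}|p(\eta(x)-\hat\eta(x))|
\le C\ve^{1/2}\mc D_N(p)^{1/2}+C\delta(\ve).
\]
By \eqref{small} we may replace $\eta$ by $\hat\eta$. By \eqref{conv}, the new
expression converges to the integral of $F$ against the normal average of
$\rho$ over a layer of width $\ve$. As $\rho\in L^2H^1$, this average tends to
$\Tr\rho$ in $L^2(\Gamma_T)$ when $\ve\to0$.

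Finally, \eqref{ibpb} gives
\[
N^{1-d}\sum_{x\in\Gamma_N}|p(\eta(x))-b(x/N)|
\le C\kappa_N^{-1/2}\mc D_N(p)^{1/2}.
\]
If $\kappa=\infty$, \eqref{small} shows that the limit in (c) also equals
$\int_{\Gamma_T}Fb$.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{gamma}
Let $X$ be a limit of $(\bb Q_N)$. There is a random variable $\Theta\ge0$ such
that $\mc J^\gamma_T(X)\le\Theta$ almost surely and $\mb E\,\Theta\le\mf h$.
\end{proposition}

\begin{proof}
In \eqref{mart} take $V\in C^1([0,T]\times\overline\La)^d$ and
$G^\pm\in C(\Gamma_T)$. If $\kappa=\infty$, take $G^\pm=0$ and omit the boundary
terms below. Since $c_e=1+o(1)$,
\[
N^{2-d}\sum_ec_e\big(\exp\{\xi_eV_e/N\}-1\big)
=N^{1-d}\sum_eV_ej_e+\frac{N^{-d}}2\sum_e\xi_e^2V_e^2+o(1).
\]
Integrate by parts in time in the first term of \eqref{mart}. Then use
\eqref{conv}, Lemma \ref{pair} with $z_N=\mb e_i$, and Proposition \ref{ident}.
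We find that $N^{-d}\log\bb M$ converges in probability to
\begin{equation}\label{hatJ}
\mb L(V)-\frac12\int_{\La_T}\sigma(\rho)|V|^2
+\sum_\pm\Big\{\int G^\pm d\Phi^\pm-\int_{\Gamma_T}a_\pm(\rho)(e^{G^\pm}-1)\Big\},
\end{equation}
where
\[
\mb L(V)=\la\mb W_T,V_T\ra-\int_0^T\la\mb W_t,\partial_tV_t\ra\,dt
-\int_{\La_T}V\cdot\mb J(\rho).
\]
Let $\Theta$ be the supremum of \eqref{hatJ} over a countable dense family of
triples $(V,G^+,G^-)$ containing zero. Since $\bb E_N\bb M=1$, the argument
with finite maxima in Proposition \ref{ident}(a) gives $\mb E\,\Theta\le\mf h$.

Suppose $\Theta<\infty$. The suprema over $V$, $G^+$ and $G^-$ can be taken
separately, and each is nonnegative, so each is finite. By the Riesz
representation theorem, $\mb L(V)=\int\sigma(\rho)\,U\cdot V$ for some field $U$,
and the supremum over $V$ equals $\frac12\int\sigma(\rho)|U|^2$. Since $\mb W$ is
weakly continuous, this means that $\mb W_t=\int_0^tw_s\,ds$ with
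$w=\mb J(\rho)+\sigma(\rho)U$. By Proposition \ref{ident}(a), $X$ has finite
energy.

If $\kappa=\infty$, then $\mc B_\infty(X)=0$ by \eqref{cons} and Proposition
\ref{ident}(c). If $\kappa<\infty$, the variational formula for relative
entropy shows that $\Phi^\pm$ has a density of the form $k_\pm a_\pm(\rho)$, and
that the supremum over $G^\pm$ equals $\int a_\pm(\rho)\Psi(k_\pm)$. Then
\eqref{cons} gives \eqref{contR}. In both cases $\mc J^\gamma_T(X)\le\Theta$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Take a subsequence along which $N^{-d}\log\bb P_N[X^N\in\mc A]$ tends to its
upper limit $-\mf h$. We may assume $\mf h<\infty$. The measure
$\bb Q_N=\bb P_N[\,\cdot\,|X^N\in\mc A]$ has entropy
$-\log\bb P_N[X^N\in\mc A]$. A limit $X$ of $(\bb Q_N)$ lies in
$\overline{\mc A}$ almost surely. Proposition \ref{gamma} gives
$\inf_{\overline{\mc A}}\mc J^\gamma_T\le\mf h$.
\end{proof}

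\section{Large deviations lower bound for the empirical current}\label{sec6}

\subsection{The perturbed dynamics}
Let $\mc M_3$ be the compact set of positive measures on $\overline\La$ with
mass at most $3$. A \emph{control} consists of a continuous map
$(t,\pi,u)\mapsto V_t[\pi](u)$ from $[0,T]\times\mc M_3\times\overline\La$ to
$\bb R^d$, and of two continuous functions $k_\pm:\Gamma_T\to(0,\infty)$. If
$\kappa=\infty$ we take $k_\pm=1$, and all integrals over $\Gamma_T$ in this
section are to be omitted.

The perturbed process starts from $\eta^N$. Its exchange rates are those of
$\mf L_N$ multiplied by $\exp\{\xi_eV_t[\pi^N]_e/N\}$. Its creation and removal
rates at $x\in\Gamma_N$ are multiplied by $k_+(t,x/N)$ and $k_-(t,x/N)$. Let
$\bb Q_N$ be its law.

\begin{lemma}\label{pert}
The sequence $N^{-d}\Ent(\bb Q_N|\bb P_N)$ is bounded. Almost surely, a limit
$X$ of $(\bb Q_N)$ has finite energy and current
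$w=\mb J(\rho)+\sigma(\rho)V[\rho]$. It satisfies \eqref{contR} with the given
$k_\pm$ if $\kappa<\infty$, and $\mc B_\infty(X)=0$ if $\kappa=\infty$. Moreover
\[
\mf h=\mb E\Big[\frac12\int_{\La_T}\sigma(\rho)|V[\rho]|^2
+\sum_\pm\int_{\Gamma_T}a_\pm(\rho)\Psi(k_\pm)\Big].
\]
\end{lemma}

\begin{proof}
By Girsanov's formula, $N^{-d}\Ent(\bb Q_N|\bb P_N)$ is the
$\bb Q_N$-expectation of
\[
N^{2-d}\sum_e\int_0^Tc_e\,\Psi\big(\exp\{\xi_eV_e/N\}\big)dt
+\sum_\pm\int\Psi(k_\pm)\,d\widehat\Phi^{N,\pm}.
\]
This variable is uniformly bounded, and its first term equals
$\frac12N^{-d}\sum_e\int\xi_e^2V_e^2dt+o(1)$. By \eqref{conv},
$V_t[\pi^N_t]\to V_t[\rho_t]$ uniformly. Lemma \ref{pair} and Proposition
\ref{ident}(c) give the formula for $\mf h$.

For $G\in C^1([0,T]\times\overline\La)^d$, the variable
\[
N^{-d-1}\sum_e\int_0^TG_e\,dW^e
-N^{1-d}\sum_e\int_0^TG_e\,j_e\exp\{\xi_eV_e/N\}\,dt
\]
is the final value of a centred $\bb Q_N$-martingale with variance $O(N^{-d})$.
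Also $j_e\exp\{\xi_eV_e/N\}=j_e+N^{-1}(\xi_e^2V_e+o(1))$. By Lemma \ref{pair}
and Proposition \ref{ident}(b), $\mb L(G)=\int\sigma(\rho)V[\rho]\cdot G$, which
identifies $w$.

If $\kappa<\infty$, integrals of continuous functions against
$\Phi^{N,\pm}-k_\pm\widehat\Phi^{N,\pm}$ are likewise centred with variance
$O(N^{-d})$. So $\Phi^\pm$ has density $k_\pm a_\pm(\rho)$. The remaining claims
follow from \eqref{cons} and Proposition \ref{ident}.
\end{proof}

\subsection{Approximation of paths with finite cost}
Fix $X^*=(\mb W^*,\pi^*)$ with $\mc J^\gamma_T(X^*)<\infty$. Let $\rho^*$ and
$w^*$ be its density and current, and $\sigma^*=\sigma(\rho^*)$. Define
\[
g=\frac{w^*-\mb J(\rho^*)}{\sqrt{\sigma^*}},\qquad
f=g+\beta\sqrt{\sigma^*}\,\nabla(J\star\rho^*).
\]
These fields belong to $L^2(\La_T)^d$ and vanish where $\sigma^*=0$, and
$w^*=-\nabla\rho^*+\sqrt{\sigma^*}f$. If $\kappa<\infty$, fix $k^*_\pm$
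satisfying \eqref{contR} for $X^*$ and such that
\[
B^*:=\sum_\pm\int_{\Gamma_T}a_\pm(\rho^*)\Psi(k^*_\pm)<\infty .
\]
If $\kappa=\infty$, put $B^*=0$.

\begin{proposition}\label{approx}
Fix an infinite set of values of $N$. There is a sequence of controls, with
limits $X_n$ taken along subsequences of this set and with limiting entropies
$\mf h_n$, such that $X_n\to X^*$ in probability and
$\limsup_n\mf h_n\le\frac12\|g\|^2+B^*$.
\end{proposition}

\begin{proof}
\emph{Step 1: the boundary controls.} Let $\kappa<\infty$ and $n\ge3$.
Truncating $k^*_\pm$ to $[1/n,n]$ does not increase $\Psi(k_\pm^*)$, and changes
$k_\pm^*$ by at most $1/n+k^*_\pm\mb 1\{k^*_\pm>n\}$. Since $B^*<\infty$,
\[
\log n\int_{\Gamma_T}a_\pm(\rho^*)\,k^*_\pm\,\mb 1\{k^*_\pm>n\}\to0 .
\]
Approximating the truncations in $L^1$, we obtain continuous functions
$k^n_\pm$ with values in $[1/n,n]$ such that
\begin{equation}\label{kn}
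\begin{gathered}
\ve_n:=\sum_\pm\int_{\Gamma_T}a_\pm(\rho^*)|k^n_\pm-k^*_\pm|=o(1/\log n),\\
\sum_\pm\int_{\Gamma_T}a_\pm(\rho^*)\Psi(k^n_\pm)\le B^*+o(1).
\end{gathered}
\end{equation}
If $\kappa=\infty$, put $k^n_\pm=1$ and $\ve_n=0$.

\emph{Step 2: the bulk controls.} Extend $\sigma$ by zero outside $[0,1]$.
Choose continuous fields $f_m\to f$ in $L^2$ with $|f_m|\le m$, and set
\[
V^m[\pi]=\frac{f_m}{\sqrt{\sigma(\phi_{m^{-4}}\star\pi)+1/m}}
-\beta\,\nabla\big((J*\phi_{1/m})\star\pi\big).
\]
Let $\rho\in L^2H^1$ take values in $[0,1]$, and put
$\theta_m(\rho)=\{\sigma(\rho)/(\sigma(\rho)+1/m)\}^{1/2}$. The function
$(\sigma+1/m)^{-1/2}$ has Lipschitz constant at most $m^{3/2}$, and
$\|\phi_{m^{-4}}\star\rho-\rho\|\le m^{-4}\|\nabla\rho\|$. With Lemma
\ref{kernel}(b), this gives
\begin{equation}\label{Vm}
\begin{gathered}
\sqrt{\sigma(\rho)}\,V^m[\rho]=\theta_m(\rho)f
-\beta\sqrt{\sigma(\rho)}\,\nabla(J\star\rho)+E_m,\\
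\|E_m\|\le\vartheta_m(1+\|\nabla\rho\|),
\end{gathered}
\end{equation}
where $\vartheta_m\to0$ does not depend on $\rho$. Since
$\sqrt\sigma\,(1-\theta_m)\le m^{-1/2}$, it follows that
\begin{equation}\label{Rm}
\begin{gathered}
\mb J(\rho)+\sigma(\rho)V^m[\rho]=-\nabla\rho+\sqrt{\sigma(\rho)}\,f+R_m,\\
\|R_m\|\le m^{-1/2}\|f\|+\|E_m\| .
\end{gathered}
\end{equation}

\emph{Step 3: an energy bound.} For each $n$ and $m$, take a limit for the
control $(V^m,k^n_\pm)$ along a subsequence of the given set. We realize all
these limits on one probability space. Let $\rho=\rho^{n,m}$ be the density,
$\mf h_{n,m}$ the limiting entropy, and
\[
B_{n,m}=\mb E\sum_\pm\int_{\Gamma_T}a_\pm(\rho)\Psi(k^n_\pm).
\]
By Lemma \ref{pert}, \eqref{Vm} and \eqref{compact}, there are $m_0$ and $C$,
depending on $f$ but not on $n$, such that for $m\ge m_0$
\[
\mf h_{n,m}\le C+B_{n,m}+(2C_1)^{-1}\,\mb E\|\nabla\rho\|^2 .
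\]
Proposition \ref{ident}(a) gives
$\mb E\|\nabla\rho\|^2\le C_1(1+\mf h_{n,m})<\infty$. Hence
\begin{equation}\label{en}
\mb E\|\nabla\rho^{n,m}\|^2\le C(1+B_{n,m}),\qquad m\ge m_0 .
\end{equation}

\emph{Step 4: convergence of the density.} For fixed $n$, $B_{n,m}$ is bounded
in $m$. So $\mb E\|R_m\|^2\to0$ as $m\to\infty$, by \eqref{Vm}--\eqref{en}.

By Lemma \ref{pert} and \eqref{Rm}, $z=\rho^{n,m}-\rho^*$ satisfies the
hypotheses of Lemma \ref{stab} with $R=R_m$. If $\kappa=\infty$ we are in the
case $\Tr z=0$. If $\kappa<\infty$, the boundary data are
\begin{gather*}
\lambda_n=\kappa\{bk^n_++(1-b)k^n_-\},\\
\zeta_n=(k^n_+-k^*_+)\,a_+(\rho^*)-(k^n_--k^*_-)\,a_-(\rho^*),
\end{gather*}
and $\|\zeta_n\|_1\le\ve_n$. In Lemma \ref{stab} let $m\to\infty$ and then
$\alpha\to0$. We can thus choose $m=m(n)\ge\max(n,m_0)$ such that
\begin{equation}\label{close}
\mb E\Big[\sup_t\int_\La|z_t|+\int_{\Gamma_T}\lambda_n|z|\Big]\le2\ve_n+\frac1n .
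\end{equation}
From now on $m=m(n)$, and we write $X_n,\rho_n,z_n,B_n,\mf h_n$. As
$|z_n|\le1$, we have $\mb E\|z_n\|^2\to0$.

\emph{Step 5: convergence of the cost.} On $[1/n,n]$ we have
$\Psi(k)\le1+k\log n$. By \eqref{kn} and \eqref{close},
\begin{align*}
B_n&\le B^*+o(1)+\log n\;\mb E\int_{\Gamma_T}\lambda_n|z_n|
+\mb E\int_{\Gamma_T}\kappa|z_n|\\
&\le B^*+o(1)+\mb E\int_{\Gamma_T}\kappa|z_n| .
\end{align*}
In particular $B_n$ is bounded. By \eqref{en}, so is $\mb E\|\nabla z_n\|^2$. The
trace inequality $\|z\|_{L^2(\Gamma_T)}^2\le C\|z\|(\|z\|+\|\nabla z\|)$ then
shows that the last term tends to zero. Thus $\limsup_nB_n\le B^*$.

By \eqref{compact}, $\mb E\|\nabla(J\star z_n)\|^2\to0$. Moreover
$\sigma(\rho_n)\to\sigma^*$ in measure, and $\theta_{m(n)}(\rho_n)\to1$ in measure
on $\{\sigma^*>0\}$, outside which $f$ vanishes. By \eqref{Vm} and dominated
convergence,
\[
\mb E\big\|\sqrt{\sigma(\rho_n)}\,V^{m(n)}[\rho_n]-g\big\|^2\to0 .
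\]
Lemma \ref{pert} gives $\limsup_n\mf h_n\le\frac12\|g\|^2+B^*$.

\emph{Step 6: convergence of the current.} We have
\[
w_n-w^*=-\nabla z_n+\big(\sqrt{\sigma(\rho_n)}-\sqrt{\sigma^*}\big)f+R_{m(n)} .
\]
The last two terms tend to zero in mean square. For
$G\in C_c^\infty(\La)^d$, an integration by parts gives
$\mb E\int_0^T|\la\nabla z_{n,t},G\ra|\,dt\to0$. This extends to all
$G\in L^2(\La)^d$ because $\mb E\|\nabla z_n\|^2$ is bounded. Together with
\eqref{close}, this shows that every seminorm of $X_n-X^*$ tends to zero in
probability.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $X^*\in\mc A^\circ$ have finite cost. Let $\mc U\subset\mc A$ be an open
neighbourhood of $X^*$ defined by finitely many seminorms. Choose a subsequence
along which $N^{-d}\log\bb P_N[X^N\in\mc U]$ tends to its lower limit $-L$, and
apply Proposition \ref{approx} to it.

Let $p_n$ be the probability that $X_n\in\mc U$, so that $p_n\to1$. For the
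$n$-th control, \eqref{conv} gives $\liminf_N\bb Q_N[X^N\in\mc U]\ge p_n$ along
the corresponding subsequence. The second inequality in \eqref{ent} then gives
$L\le\mf h_n/p_n$ for large $n$. Hence $L\le\frac12\|g\|^2+B^*$. Taking the
infimum over $k^*_\pm$, we get $L\le\mc J^\gamma_T(X^*)$.
\end{proof}

\section{Level sets and large deviations for the empirical density}\label{sec7}

\begin{proof}[End of the proof of Theorem \ref{main}]
Fix $a\ge0$. The set of paths for which the total variation of $\mb W_t$
exceeds $R$ at some time is open. By the lower bound and Lemma \ref{tight}, it
does not meet $\{\mc J^\gamma_T\le a\}$ when $R$ is large. So this level set is
bounded in total variation, and its topology is given by the metric
$\mathrm{dist}_\infty(X,Y)=\sup_t\mathrm{dist}(X_t,Y_t)$.

Let $(Y_n)$ be a sequence in the level set. By the lower bound there are
$N_1<N_2<\cdots$ such that
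\[
\bb P_{N_n}\big[\mathrm{dist}_\infty(X^{N_n},Y_n)<1/n\big]
\ge\exp\{-N_n^d(a+1/n)\}.
\]
Condition on these events and take a limit $X$ as in Subsection \ref{limits}.
Its limiting entropy is at most $a$. Along the chosen subsequence,
$\mathrm{dist}_\infty(Y_n,X)\to0$ almost surely, so $X$ is deterministic.
Proposition \ref{gamma} gives $\mc J^\gamma_T(X)\le a$. Hence the level set is
compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dens}]
The projection $(\mb W,\pi)\mapsto\pi$ is continuous and $\mc J^\gamma_T$ has
compact level sets, so the contraction principle applies.
\end{proof}

\end{document}
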